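\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{epigraph}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\ol{\overline}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counting real elliptic solitons of the KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KP-II equation, elliptic solitons, $M$-curves, real Jacobians, Calogero--Moser system}

\subjclass[2020]{Primary: 14H70; Secondary: 14P25, 30C20, 37K10}


\begin{abstract}
We classify the real regular finite-gap solutions of the KP-II equation that are elliptic in $x$, and count their families by a product formula.
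\end{abstract}

\maketitle

\epigraph{\scriptsize ``I don't know,'' said Alice. ``I lost count.''}
{\it Lewis Carroll, Through the Looking-Glass.}

\section*{Introduction}

We determine, for every genus and every number of poles, the real regular finite-gap solutions of the KP-II equation
\begin{equation}\label{kp}
3u_{yy}=(4u_t-6uu_x-u_{xxx})_x
\end{equation}
that are elliptic functions of $x$. Over the complex numbers, elliptic solutions were described by Krichever \cite{K80} through the elliptic Calogero--Moser system, and by Treibich and Verdier \cite{TV} through tangential covers of an elliptic curve. Reality and regularity were settled by Dubrovin and Natanzon \cite{DN}: the spectral curve has to be an $M$-curve. The problem is to decide which $M$-curves meet the ellipticity condition. To our knowledge it has remained open, apart from explicit examples and studies of a small number of poles, mostly for the KdV reduction (see \cite{AMM,DS} and the survey \cite{GW}).

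Up to a Galilean transformation, a regular solution of genus $g$ has the form
\begin{equation}\label{solution}
u=2\partial_x^2\log\theta\Big(\frac{ax+by+ct}{\pi}+z\ \Big|\ 2iG^{-1}\Big),\qquad z\in\RR^g/\ZZ^g.
\end{equation}
Here the vectors $a,b,c\in\RR^g$ and the positive definite matrix $G$ are computed from the spectral curve, see Section \ref{prelim}. As $z$ varies, these solutions form a torus. We call the pairs $(a_j,b_j)$ the \emph{wave vectors} of the torus, and the entries of $\mu=Ga$ its \emph{masses}. Our first result is that these $3g$ numbers can be prescribed freely, subject only to the obvious kind of inequalities.

\begin{main}\label{coordinates}
The wave vectors of a torus of regular solutions are pairwise distinct, and $a_j>0$, $\mu_j>0$ for all $j$. Conversely, given pairwise distinct points $(a_1,b_1),\dots,(a_g,b_g)$ of $\RR_{>0}\times\RR$ and positive numbers $\mu_1,\dots,\mu_g$, there is exactly one torus of regular solutions with these wave vectors and masses. For fixed $a$, it depends real-analytically on $(b,\mu)$.
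\end{main}

In these coordinates ellipticity becomes an integrality condition. We say that a solution has \emph{$n$ poles} with respect to a lattice $\Lambda\subset\CC$ if
\begin{equation}\label{elliptic}
u=-2\sum_{i=1}^n\wp\big(x-x_i(y,t)\mid\Lambda\big)+\mathrm{const},
\end{equation}
where the $x_i$ need not be distinct.

\begin{main}\label{classification}
If a regular solution is elliptic in $x$, then its lattice of periods is generated by a real and a purely imaginary number. Let $\Lambda=\omega_1\ZZ+i\omega_2\ZZ$ with $\omega_1,\omega_2>0$. The tori of regular solutions that are $\Lambda$-periodic in $x$ are in bijection with the nonzero effective cycles
$$
\sum_{j=1}^gL_j\,[(N_j,b_j)]\quad\text{on}\quad\ZZ_{>0}\times\RR ,
$$
where the points $(N_j,b_j)$ are distinct and the $L_j$ are positive integers. The torus attached to such a cycle has genus $g$, wave vectors $(\pi N_j/\omega_1,\,b_j)$ and masses $2\pi L_j/\omega_2$. Its solutions have $n=\sum N_jL_j$ poles.
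\end{main}

The enumeration then takes the form of infinite products, which do not depend on the rectangular lattice.

\begin{cor}\label{count}
Let $\Lambda$ be as in Theorem \ref{classification}.
\begin{enumerate}
\item Each connected component of the space of regular solutions of genus $g$ with $n$ poles is homeomorphic to $\RR^g\times(S^1)^g$. The numbers $\nu_{n,g}$ of these components are given by
$$
1+\sum_{n,g\ge1}\nu_{n,g}\,q^nv^g=\prod_{r\ge1}\frac{1-q^r}{1-(1+v)q^r}.
$$
\item Let $K\subset\RR$ be a set of $e$ elements. The number of tori with $n\ge 1$ poles all of whose $b_j$ lie in $K$ is the coefficient of $q^n$ in $\prod_{r\ge1}(1-q^r)^{-e}$.
\end{enumerate}
\end{cor}

The closest earlier work is Krichever's spectral theory \cite{K89} for potentials that are periodic in the real variables $x$ and $y$. There the spectral curves are described by systems of cuts, extending the Marchenko--Ostrovskii description \cite{MO} of Hill spectra. Other parametrizations of regular solutions use Schottky groups \cite{BB} or, in genus at most $3$, the Riemann matrix \cite{DFS}. Calogero--Moser curves are characterized by integrality of periods in \cite{GK}, where periods serve as local coordinates. What is needed here is a global statement. We prove it by showing that a period map is a proper local diffeomorphism, as Kenyon and Okounkov \cite{KO} did for Harnack curves. For the local step we differentiate abelian integrals at a fixed value of one of them, a device of Krichever (see \cite{K89,BK}), and combine this with a positivity property, Proposition \ref{positive}.

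\medskip
\noindent{\bf Terminological convention:} A \emph{regular solution} is a solution from the Dubrovin--Natanzon class recalled in Section \ref{prelim}, normalized to have mean value zero. Its spectral curve is smooth, of genus $g\ge1$. Degenerations with singular spectral curves, such as solitons on a finite-gap background, are not considered.

\section{Regular solutions and slit domains}

\subsection{Preliminaries}\label{prelim}
Krichever's construction \cite{K77} (see also \cite{Du}) attaches a solution of \eqref{kp} to a smooth compact curve $C$ of genus $g$, a point $P\in C$, a local parameter $1/k_0$ at $P$, and a point $z$ of the Jacobian. The conditions of Dubrovin and Natanzon \cite{DN}, which single out the real nonsingular solutions, are as follows:
\begin{itemize}
\item[a)] $C$ has an anti-holomorphic involution $\sigma$ with $g+1$ fixed ovals $O_0,\dots,O_g$;
\item[b)] $P\in O_0$ and $k_0\circ\sigma=\ol{k_0}$;
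\item[c)] $z\in\RR^g/\ZZ^g$, when $O_1,\dots,O_g$ are taken as the $A$-cycles.
\end{itemize}

The surface $C\setminus(O_1\cup\dots\cup O_g)$ is planar. By Koebe's parallel slit theorem \cite{Co}, it has a unique conformal map $k=k_0+O(1/k_0)$ onto the sphere with $2g$ horizontal slits. By uniqueness, $k\circ\sigma=\ol k$. Hence $k=\xi+i\eta$ identifies one half of $C$ with a domain
$$
D=\HH\setminus(S_1\cup\dots\cup S_g),\qquad S_j=[\alpha_j,\beta_j]+ia_j ,
$$
where $\HH$ is the upper half-plane, $\alpha_j<\beta_j$, $a_j>0$, and the slits $S_j$ are disjoint. Replacing $k_0$ by $k$ changes the solution only by a Galilean transformation $u\mapsto u(x+3\lambda t,y,t)+2\lambda$, with $\lambda\in\RR$. We always take $k_0=k$.

Conversely, the double of any such domain $D$ satisfies a) and b). It is obtained from the $k$-sphere, cut along the slits $S_j$ and their mirror images, by gluing each side of $S_j$ to the opposite side of its mirror image through the translation by $-2ia_j$. Here $P=\infty$, $O_0=\RR\cup\{\infty\}$, and $O_j$ consists of the two sides of $S_j$. We write $\ol D$ for the closure of $D$ in $C$, and orient the ovals as its boundary. The differential $dk$ has a double pole at $P$ and simple zeros at the $2g$ ends of the slits, which we call the \emph{tips}. The set of regular solutions is topologized by the positions of the tips and by $z$.

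A differential on $C$ is called \emph{real} if it is real along the ovals. We shall often use the following elementary fact.
\begin{itemize}
\item[$(*)$] If $F$ is holomorphic near a point of an oval, $\im F=0$ on the oval, and $\im F>0$ on the side of $D$, then $dF$ is strictly positive along the oval at that point.
\end{itemize}

For $m=1,2,3$, let $d\Omega_m$ be the differential with zero $A$-periods whose only pole is at $P$, where $\Omega_m=k^m+O(1/k)$. It is real, the function $\Omega_m$ is single-valued in $D$, and $\Omega_1=k$. The imaginary part of $\Omega_m$ is zero on $O_0$ and constant on the other ovals. Put
$$
a_j=\im\Omega_1|_{O_j},\qquad b_j=\im\Omega_2|_{O_j},\qquad c_j=\im\Omega_3|_{O_j}.
$$

Let $e_j$ be the harmonic function on $\ol D$ equal to $1$ on $O_j$ and to $0$ on the other ovals, and let $G_{ij}=\int_D\nabla e_i\cdot\nabla e_j$. By reflection, $e_j$ is the imaginary part of an integral of a real holomorphic differential. By Green's formula, the period of this differential over $O_i$ is $-G_{ij}$. So the Abel map $A$, based at $P$ and normalized by the $A$-cycles, satisfies
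\begin{equation}\label{abel}
\im A_i=-\sum_j(G^{-1})_{ij}e_j\quad\text{on }\ol D .
\end{equation}
As the $j$-th $B$-cycle take an arc from $O_j$ to $O_0$ in $\ol D$, followed by its mirror image traversed backwards. Then the Riemann matrix is $B=2iG^{-1}$, and the $B$-periods of $d\Omega_1,d\Omega_2,d\Omega_3$ are $-2ia$, $-2ib$, $-2ic$. The bilinear relations give
\begin{equation}\label{tangent}
A=\frac{a}{\pi k}+O(k^{-2})\quad\text{at }P.
\end{equation}

We use $\theta(\phi)=\sum_{N\in\ZZ^g}\exp(\pi i\langle N,BN\rangle+2\pi i\langle N,\phi\rangle)$. It is positive on $\RR^g$ by Poisson summation. Put $\phi=(ax+by+ct)/\pi+z$. Krichever's theorem says that $u=2\partial_x^2\log\theta(\phi)$ solves \eqref{kp}, which is formula \eqref{solution}, and that
\begin{equation}\label{BA}
\psi(x,y,t,Q)=e^{x\Omega_1(Q)+y\Omega_2(Q)+t\Omega_3(Q)}\,\frac{\theta(\phi-A(Q))}{\theta(\phi)}
\end{equation}
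solves $\psi_y=\psi_{xx}+u\psi$. The function $\psi$ is multivalued in $Q\in C$, with multipliers that do not depend on $x,y,t$. Note that $u$ has mean zero in $x$, since $\partial_x\log\theta(\phi)$ is bounded.

It remains to interpret the masses. Put $h=\sum a_je_j$. The harmonic function $\eta-h$ vanishes on the ovals away from $P$, and it is positive in $D$ by the maximum principle. Thus $\eta-h=\im M$, where $dM$ is a real differential whose only pole is at $P$, and $M=k+O(1/k)$ there. The $B$-periods of $dM$ vanish, and its $A$-periods are
\begin{equation}\label{mass}
\oint_{O_j}dM=(Ga)_j=\mu_j .
\end{equation}
By $(*)$, the form $dM$ is positive along $O_1,\dots,O_g$. In particular, $\mu_j>0$.

\subsection{Recovering the spectral data from a solution}
We check that different data give different solutions, and that the periods of a single solution can be read off from the Jacobian. The arguments are of a standard kind in finite-gap theory.

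\begin{lem}\label{divisor}
For $y=t=0$ and real $x$, the function $Q\mapsto\theta(\phi-A(Q))$ has one simple zero $\gamma_j(x)$ on each of $O_1,\dots,O_g$ and no other zeros. The velocities $\gamma_j'(x)$ never vanish.
\end{lem}

\begin{proof}
The function is nonzero at $P$. By Riemann's theorem it has $g$ zeros, and the sum of their Abel images is $\phi$ plus a constant. By \eqref{abel}, on $O_j$ we have $\phi-A=w+B_j/2$, where $w$ is real and $B_j$ is the $j$-th column of $B$. The expression $e^{\pi iw_j}\theta(w+B_j/2)$ is real, and it changes sign after one turn around $O_j$. This gives a zero on each of the $g$ ovals, and so accounts for all zeros.

Suppose that $\gamma_j'(x)=0$. Choose a nonzero real holomorphic differential $\varpi=\sum_i\lambda_i\,dA_i$ that vanishes at the other $g-1$ zeros. Differentiating $\sum_iA(\gamma_i(x))=\phi+\mathrm{const}$, we get $\langle\lambda,a\rangle=0$. By \eqref{tangent}, $\varpi$ vanishes at $P$ as well. A real differential has an even number of zeros on each oval, so $\varpi$ has at least $2g$ zeros. This is impossible.
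\end{proof}

\begin{prop}\label{recover}
Let $u$ be a regular solution.
\begin{enumerate}
\item The function $u$ determines the slits, up to their numbering, and the point $z\in\RR^g/\ZZ^g$.
\item A number $\omega\in\CC$ is a period of $u$ in $x$ if and only if $\omega a/\pi\in\ZZ^g+B\ZZ^g$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t=0$. By a \emph{wave series} we mean a formal solution
$$
e^{kx+k^2y}\Big(1+\sum_{s\ge1}\zeta_s(x,y)k^{-s}\Big)
$$
of $\psi_y=\psi_{xx}+u\psi$ whose coefficients are smooth on $\RR^2$ and bounded in $x$ for each $y$. The expansion of \eqref{BA} at $P$ is a wave series. In terms of the coefficients, the equation reads
$$
2\partial_x\zeta_{s+1}=\partial_y\zeta_s-\partial_x^2\zeta_s-u\zeta_s .
$$
Let $\zeta$ be the first nonzero coefficient in the difference of two wave series, and $\tilde\zeta$ the next coefficient. Then $\partial_x\zeta=0$ and $2\partial_x\tilde\zeta=\partial_y\zeta-u\zeta$. Averaging over $x$ gives $\partial_y\zeta=0$, so $\zeta$ is constant. By induction, a wave series is unique up to a factor in $1+k^{-1}\CC[[k^{-1}]]$. Therefore $u$ determines the expansions at $P$ of the functions
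$$
\chi^{(x)}=\partial_x\log\psi\,|_{y=t=0},\qquad x\in\RR .
$$

These are meromorphic functions on $C$. By Lemma \ref{divisor}, the polar divisor of $\chi^{(x)}$ is exactly $P+\sum_j\gamma_j(x)$. The field they generate corresponds to a covering $C\to C'$. Each of the polar divisors is a pull-back from $C'$, so it contains the whole fiber through $P$, with multiplicities. Since none of the $\gamma_j$ is constant, this fiber is the reduced point $P$, and the covering is trivial.

Thus $u$ determines the function field of $C$ as a subfield of $\CC((k^{-1}))$. This gives $C$, $P$ and $k$, and also $\sigma$, which acts by conjugating the coefficients. Hence $u$ determines the slits. Finally, the points $\gamma_j(0)$ determine $z$. This proves (1).

The ``if'' part of (2) follows from the quasi-periodicity of $\theta$. Conversely, let $\omega$ be a period, and write $\tau(x,y)=\theta(\phi)$. For each real $y$ we have
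$$
\tau(x+\omega,y)=e^{\lambda_0+\lambda_1x}\,\tau(x,y),
$$
with $\lambda_0,\lambda_1$ depending on $y$. For real $x$ the left-hand side is bounded, and $\tau(x,y)$ is bounded away from zero. Hence $\re\lambda_1=0$, and $|\tau(x+\omega,y)|$ is bounded away from zero as well. It follows that the expansion of $e^{-k\omega}\psi(x+\omega,y)$ is a wave series, so that $\chi^{(x+\omega)}=\chi^{(x)}$.

Now take $x=y=0$. The function $\theta(z+\omega a/\pi-A(Q))$ is nonzero at $P$, so it has $g$ zeros. They include all the poles of $\chi^{(\omega)}=\chi^{(0)}$ other than $P$, and hence are the points $\gamma_j(0)$. By Riemann's theorem, $z+\omega a/\pi$ and $z$ are equal in the Jacobian.
\end{proof}

\section{Proof of Theorem \ref{coordinates}}

By Proposition \ref{recover}(1), tori of regular solutions correspond bijectively to unordered systems of slits. Fix the heights $a_1,\dots,a_g>0$, and number the slits of equal height from left to right. The systems with these heights form the open convex set
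$$
\mathcal S=\{(\alpha,\beta)\in\RR^{2g}:\ \alpha_j<\beta_j,\ \text{and }\beta_i<\alpha_j\text{ if }i<j,\ a_i=a_j\}.
$$
Consider also the open convex set
$$
\mathcal T=\{(b,\mu)\in\RR^{2g}:\ \mu_j>0,\ \text{and }b_i<b_j\text{ if }i<j,\ a_i=a_j\}.
$$
We have to prove that $\Phi:(\alpha,\beta)\mapsto(b,\mu)$ is a real-analytic diffeomorphism of $\mathcal S$ onto $\mathcal T$.

\subsection{Positivity}
The quotient $f=d\Omega_2/dk$ is a meromorphic function on $C$, real on the ovals. It equals $2k+O(k^{-2})$ at $P$, has at most simple poles at the tips, and has no other poles. At each tip $s$ choose a local coordinate $\tau_s$ that vanishes at $s$, is real on the oval, and has positive imaginary part in $D$. Write
$$
f=-r_s/\tau_s+O(1),\qquad r_s\in\RR .
$$

\begin{prop}\label{positive}
We have $r_s>0$ for every tip $s$, and $\im f>0$ in $D$.
\end{prop}

\begin{proof}
Let $dF_s$ be the real differential whose only pole is at $s$, with $F_s=-1/\tau_s+O(1)$, and such that $\im F_s=0$ on all the ovals away from $s$. To construct it, take the differential with this principal part and zero $A$-periods, and correct the imaginary part of its integral by a combination of the $e_j$. By the maximum principle, $\im F_s>0$ in $D$. By $(*)$, the form $dF_s$ is positive along the ovals away from $s$.

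The harmonic function $\im f-2\im M-\sum_sr_s\im F_s$ extends continuously to $\ol D$ and vanishes on the boundary. Therefore
\begin{equation}\label{decomposition}
\im f=2\im M+\sum_sr_s\im F_s,\qquad df=2\,dM+\sum_sr_s\,dF_s .
\end{equation}
So it is enough to prove that all the $r_s$ are positive.

Let $s$ and $s^*$ be the two tips of $S_j$. Denote by $\varphi_s$ the affine function of $k$ equal to $1$ at $s$ and to $0$ at $s^*$. It takes values in $[0,1]$ on $O_j$, and $\varphi_s+\varphi_{s^*}=1$. For a differential $\varpi$ holomorphic in $D$, put
$$
\langle s,\varpi\rangle=\oint\varphi_s\,\varpi ,
$$
where the integral is taken over a loop in $D$ homotopic to $O_j$. This pairing has three properties.

\begin{itemize}
\item[i)] $\langle s,df\rangle=0$. Indeed, integration by parts turns it into a multiple of $\oint f\,dk=\oint d\Omega_2=0$.

\item[ii)] $\langle s,dM\rangle>0$, and $\langle s,dF_{s'}\rangle>0$ for $s'\ne s$. To see this, move the loop onto $O_j$, where the integrand is positive away from the tips. This is allowed for $s'=s^*$ too, because on $C$ the function $\varphi_s$ has a double zero at $s^*$, which cancels the pole of $dF_{s^*}$.

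\item[iii)] $\sum_s\langle s,dF_{s'}\rangle<0$ for each $s'$. Indeed, this is the sum of the $A$-periods of $dF_{s'}$, which equals $-\oint_{O_0}dF_{s'}$ by Cauchy's theorem.
\end{itemize}

Suppose that the set $I=\{s:r_s\le0\}$ is not empty, and put $w_{s'}=\sum_{s\in I}\langle s,dF_{s'}\rangle$. If $s'\notin I$, then $w_{s'}>0$ by ii). If $s'\in I$, then $w_{s'}$ is obtained from the sum in iii) by omitting positive terms, so $w_{s'}<0$. In both cases $r_{s'}w_{s'}\ge0$. Now i), ii) and \eqref{decomposition} give
$$
0=\sum_{s\in I}\langle s,df\rangle=2\sum_{s\in I}\langle s,dM\rangle+\sum_{s'}r_{s'}w_{s'}>0,
$$
a contradiction.
\end{proof}

\begin{cor}\label{image}
The map $\Phi$ takes its values in $\mathcal T$.
\end{cor}

\begin{proof}
We have seen that the masses are positive. If $S_i$ and $S_j$ are consecutive slits of the same height, then the open segment between them lies in $D$, and
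$$
b_j-b_i=\int_{\beta_i}^{\alpha_j}\im f(\xi+ia_j)\,d\xi>0 .\qedhere
$$
\end{proof}

\subsection{The differential of the period map}

\begin{prop}\label{local}
The map $\Phi$ is a real-analytic local diffeomorphism.
\end{prop}

\begin{proof}
Let $k_s$ be the position of the tip $s$ in $\HH$. Near a given point of $\mathcal S$, the curves $C$ are glued from a fixed surface with local coordinate $k$ and from discs with coordinates $\sqrt{k-k_s}$. The gluing maps depend holomorphically on the $k_s$. Each of $d\Omega_m$ and $dM$ is determined by its principal part and by the vanishing of its $A$-periods or of its $B$-periods. So these differentials and their periods, as well as the Riemann matrix, are real-analytic on $\mathcal S$.

Take a tangent vector to $\mathcal S$, that is, a collection of real numbers $\delta k_s$. Let $\delta$ denote differentiation along it at a fixed value of $k$, and assume that $\delta b=\delta\mu=0$. The $A$- and $B$-periods of $d\Omega_2$ are $(0,-2ib)$, and those of $dM$ are $(\mu,0)$. They are all stationary, so $\delta\Omega_2$ and $\delta M$ are single-valued on $C$. Both functions are holomorphic away from the tips, and both are $O(1/k)$ at $P$.

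Near a tip, $\Omega_2$ and $M$ are holomorphic functions of $\sqrt{k-k_s}$ that depend analytically on the parameters. Hence
$$
\delta\Omega_2=-\delta k_s\,\frac{d\Omega_2}{dk}+O(1),\qquad
\delta M=-\delta k_s\,\frac{dM}{dk}+O(1).
$$
Consequently, the differential $\delta\Omega_2\cdot\delta M\cdot dk$ is regular at $P$, and near $s$ it differs from $(\delta k_s)^2f\,dM$ by a holomorphic differential. The residue theorem yields
$$
0=\sum_s(\delta k_s)^2\Res_s(f\,dM)=-\sum_s(\delta k_s)^2\,r_s\,\frac{dM}{d\tau_s}(s).
$$
Here $r_s>0$ by Proposition \ref{positive}, and $\frac{dM}{d\tau_s}(s)>0$ by $(*)$. So all the $\delta k_s$ vanish. Since $\mathcal S$ and $\mathcal T$ have the same dimension, the statement follows.
\end{proof}

\subsection{Properness}

\begin{prop}\label{proper}
The map $\Phi:\mathcal S\to\mathcal T$ is proper.
\end{prop}

\begin{proof}
Let $(b,\mu)$ range over a compact subset of $\mathcal T$, and put $\ell_j=\beta_j-\alpha_j$. The following four estimates confine $(\alpha,\beta)$ to a compact subset of $\mathcal S$.

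\smallskip
\emph{The slits are not too long.} Along each vertical segment from the real axis to $S_j$, the function $h$ passes from $0$ to $a_j$. By the Cauchy--Schwarz inequality, the integral of $(\partial_\eta h)^2$ over this segment is at least $a_j$. Therefore
\begin{equation}\label{long}
a_j\ell_j\le\int_D|\nabla h|^2=\langle a,Ga\rangle=\langle a,\mu\rangle .
\end{equation}

\smallskip
\emph{The slits are not too short.} The function $h=\eta-\im M$ is bounded and continuous on the closed half-plane, and it vanishes on $\RR$. In the sense of distributions on $\HH$, we have $-\Delta h=\varrho$, where $\varrho$ is the positive measure on the slits defined by $dM$ on their two sides. Its mass on $S_j$ is $\mu_j$. Thus $h$ is the Green potential of $\varrho$:
$$
h(k)=\frac1{2\pi}\int\log\left|\frac{k-\ol{k'}}{k-k'}\right|\,d\varrho(k').
$$
The kernel is positive on $\HH\times\HH$, and it is at least $\log(2a_j/\ell_j)$ on $S_j\times S_j$. Taking $k\in S_j$, we get $2\pi a_j\ge\mu_j\log(2a_j/\ell_j)$, that is,
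\begin{equation}\label{short}
\ell_j\ge2a_j\,e^{-2\pi a_j/\mu_j}.
\end{equation}

\smallskip
\emph{The slits do not escape to infinity.} The function $\Psi=k^2-\Omega_2$ is single-valued and holomorphic on $\ol D$. Its imaginary part $w$ is zero on $O_0$ and equals $2a_j\xi-b_j$ on $O_j$. In particular, $\Psi$ is not constant. So $\Psi(D)$ is a bounded open set whose boundary lies in $\Psi(\partial D)$. A horizontal line that meets this set also meets its boundary. Hence every value of $w$ is attained on $\partial D$.

It follows that the interval $w(\ol D)$, which contains $0$, is covered by the point $0$ and by $g$ intervals of lengths $2a_i\ell_i$. Therefore
$$
|2a_j\xi-b_j|\le2\sum_ia_i\ell_i\qquad\text{for }\xi\in[\alpha_j,\beta_j].
$$
Together with \eqref{long}, this places all the slits in a fixed compact set $E\subset\HH$.

\smallskip
\emph{The slits do not collide.} Fix a smooth function $w_0$ with compact support in $\HH$ that equals $2\xi\eta$ on $E$. The difference $w-w_0$ is constant on each oval. The flux of $w$ through each oval is zero, because $\re\Psi$ is single-valued. By Green's formula, $\int_D\nabla w\cdot\nabla(w-w_0)=0$, and so
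$$
\int_D|\nabla w|^2\le\int_\HH|\nabla w_0|^2 .
$$
The right-hand side does not depend on the slits.

Let $S_i$ and $S_j$ be consecutive slits of the same height, at distance $\varepsilon=\alpha_j-\beta_i$. Choose $\rho>0$ smaller than $\ell_i$, than $\ell_j$, than $(b_j-b_i)/(8a_j)$, and than all the nonzero distances between the heights. By \eqref{short}, the same $\rho$ can be used on the whole compact set under consideration. Suppose that $\varepsilon<2\rho$. For $\varepsilon/2<r<\rho$, the upper semicircle of radius $r$ centered at the midpoint of the gap joins $S_i$ to $S_j$ inside $D$. The values of $w$ at its ends differ by
$$
b_j-b_i-4a_jr\ge\tfrac12(b_j-b_i).
$$
Applying the Cauchy--Schwarz inequality on each semicircle and integrating over $r$, we obtain
$$
\int_D|\nabla w|^2\ge\frac{(b_j-b_i)^2}{4\pi}\log\frac{2\rho}{\varepsilon}.
$$
Hence $\varepsilon$ is bounded away from zero.
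\end{proof}

By Corollary \ref{image} and Propositions \ref{local} and \ref{proper}, the map $\Phi:\mathcal S\to\mathcal T$ is a covering. Both sets are nonempty and convex, so $\Phi$ is a diffeomorphism, and its inverse is real-analytic. This proves Theorem \ref{coordinates}. \qed

\section{Proof of Theorem \ref{classification}}

\subsection{Periods and poles}
Since $a$ is real and $B=2iG^{-1}$ is purely imaginary, the condition of Proposition \ref{recover}(2) splits into two:
$$
\frac{\re\omega}{\pi}\,a\in\ZZ^g,\qquad\frac{\im\omega}{2\pi}\,Ga\in\ZZ^g .
$$
Thus $\re\omega$ and $i\im\omega$ are periods whenever $\omega$ is, which gives the first assertion. Moreover, the condition does not involve $z$. So either all solutions of a torus are $\Lambda$-periodic or none is, and they are if and only if the numbers
$$
N_j=\frac{\omega_1a_j}{\pi},\qquad L_j=\frac{\omega_2\mu_j}{2\pi}
$$
are integers. By Theorem \ref{coordinates}, these numbers are positive and the points $(N_j,b_j)$ are distinct, and any such data come from exactly one torus. This is the required bijection.

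To count the poles, fix real $y,t$ and consider the entire function $\tau(x)=\theta(\phi)$, which is positive on $\RR$. The shifts of $x$ by $\omega_1$ and by $i\omega_2$ move $\phi$ by $N$ and by $BL$, respectively. Hence
$$
\tau(x+\omega_1)=\tau(x),\qquad
\tau(x+i\omega_2)=\mathrm{const}\cdot e^{-2\pi i\langle N,L\rangle x/\omega_1}\,\tau(x).
$$
By the argument principle, $\tau$ has $n=\langle N,L\rangle$ zeros $x_1,\dots,x_n$ modulo $\Lambda$. The elliptic function $2\partial_x^2\log\tau+2\sum_i\wp(x-x_i)$ has no poles, so it is constant in $x$. Since $u$ has mean zero, the constant does not depend on $y$ and $t$. This gives \eqref{elliptic} and completes the proof. \qed

\subsection{Proof of Corollary \ref{count}}
In a connected family of regular $\Lambda$-periodic solutions of genus $g$, the integers $N_j$ and $L_j$ are constant, and so is the order of the slits of each height. Such a family therefore defines, for every $r\ge1$, an ordered and possibly empty list of positive integers: the multiplicities $L_j$ of the slits with $N_j=r$, read from left to right.

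Fix these lists. By Theorem \ref{coordinates}, the corresponding systems of slits are parametrized homeomorphically by the vector $b$, which runs over a nonempty open convex cone in $\RR^g$. By Proposition \ref{recover}(1), the solutions form the product of this cone with $\RR^g/\ZZ^g$. So the components correspond to the collections of lists, and each component is homeomorphic to $\RR^g\times(S^1)^g$.

An entry $L$ in the $r$-th list adds $1$ to the genus and $rL$ to the number of poles. Hence the $r$-th list contributes the factor
$$
\sum_{m\ge0}\Big(\frac{vq^r}{1-q^r}\Big)^m=\frac{1-q^r}{1-(1+v)q^r},
$$
and (1) follows. In (2), each point of $\{r\}\times K$ receives an arbitrary multiplicity $L\ge0$ and contributes the factor $(1-q^r)^{-1}$. \qed

\begin{rmk}
Taking all genera together, the tori with $n$ poles are in bijection with the points of
$$
\coprod_{m_1+2m_2+\dots=n}\ \prod_{r\ge1}\Sym^{m_r}(\RR),
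$$
and the genus is the number of distinct points in the cycle.
\end{rmk}

\section{Examples}

\subsection{Few poles, and extreme genera}
The first coefficients $\nu_n(v)=\sum_g\nu_{n,g}v^g$ of the product in Corollary \ref{count} are
\begin{align*}
\nu_1&=v, & \nu_3&=2v+3v^2+v^3,\\
\nu_2&=2v+v^2, & \nu_4&=3v+6v^2+4v^3+v^4 .
\end{align*}
For every rectangular lattice we have the following.
\begin{itemize}
\item[(1)] \emph{In genus $1$ there is one family for each factorization $n=NL$.} It consists of the oblique cnoidal waves with period lattice $\frac{\omega_1}{N}\ZZ+\frac{i\omega_2}{L}\ZZ$.

\item[(2)] \emph{In the maximal genus $g=n$ there is a single family}, namely the one with $N_j=L_j=1$ for all $j$. It contains exactly one torus for each choice of $b_1<\dots<b_n$.

\item[(3)] \emph{The total number of families with $n$ poles is asymptotic to $2^n$.} Indeed, at $v=1$ the only pole of the product in the disc $|q|<2^{-1/2}$ is $q=1/2$. The factor with $r=1$ has coefficients $2^{n-1}$ for $n\ge1$, and at $q=1/2$ the other factors telescope to $2$.
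\end{itemize}

\subsection{Approximation}
A solution of Theorem \ref{classification} has a given real period $\omega_3$ in $y$ as soon as all the $b_j$ lie in $\frac{\pi}{\omega_3}\ZZ$. Thus there are infinitely many tori of elliptic solutions, of every genus, with any prescribed real periods in $x$ and $y$.

More is true: \emph{every regular solution that is periodic in $x$ is a limit of regular elliptic solutions with the same wave vectors.} Let $\omega_1$ be its real period and $\mu_j$ its masses. For large $\omega_2$, put $L_j=\lfloor\omega_2\mu_j/2\pi\rfloor$, keep $a$, $b$ and $z$, and replace $\mu_j$ by $2\pi L_j/\omega_2$. By Theorem \ref{classification}, the new solution is elliptic. As $\omega_2\to\infty$, its masses tend to $\mu_j$, so by Theorem \ref{coordinates} its matrix $G$ and its vector $c$ tend to the original ones. Formula \eqref{solution} then shows that the solutions converge with all derivatives, uniformly in $(x,y)\in\RR^2$ and locally uniformly in $t$.

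\begin{thebibliography}{AMM77}

\bibitem[AMM77]{AMM} H. Airault, H. P. McKean, and J. Moser, \emph{Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977), 95--148.

\bibitem[BK93]{BK} R. F. Bikbaev and S. B. Kuksin, \emph{On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever}, Lett. Math. Phys. \textbf{28} (1993), 115--122.

\bibitem[BB89]{BB} A. I. Bobenko and L. A. Bordag, \emph{Periodic multiphase solutions of the Kadomtsev--Petviashvili equation}, J. Phys. A \textbf{22} (1989), 1259--1274.

\bibitem[Cou50]{Co} R. Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, New York, 1950.

\bibitem[DS00]{DS} B. Deconinck and H. Segur, \emph{Pole dynamics for elliptic solutions of the Korteweg--de Vries equation}, Math. Phys. Anal. Geom. \textbf{3} (2000), 49--74.

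\bibitem[Dub81]{Du} B. A. Dubrovin, \emph{Theta functions and non-linear equations}, Russian Math. Surveys \textbf{36}:2 (1981), 11--92.

\bibitem[DFS97]{DFS} B. A. Dubrovin, R. Flickinger, and H. Segur, \emph{Three-phase solutions of the Kadomtsev--Petviashvili equation}, Stud. Appl. Math. \textbf{99} (1997), 137--203.

\bibitem[DN89]{DN} B. A. Dubrovin and S. M. Natanzon, \emph{Real theta-function solutions of the Kadomtsev--Petviashvili equation}, Math. USSR-Izv. \textbf{32} (1989), 269--288.

\bibitem[GW98]{GW} F. Gesztesy and R. Weikard, \emph{Elliptic algebro-geometric solutions of the KdV and AKNS hierarchies -- an analytic approach}, Bull. Amer. Math. Soc. \textbf{35} (1998), 271--317.

\bibitem[GK15]{GK} S. Grushevsky and I. Krichever, \emph{Real-normalized differentials and the elliptic Calogero--Moser system}, in: Complex geometry and dynamics, Abel Symp. 10, Springer, 2015, 123--137.

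\bibitem[KO06]{KO} R. Kenyon and A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem[Kri77]{K77} I. M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys \textbf{32}:6 (1977), 185--213.

\bibitem[Kri80]{K80} I. M. Krichever, \emph{Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. \textbf{14} (1980), 282--290.

\bibitem[Kri89]{K89} I. M. Krichever, \emph{Spectral theory of two-dimensional periodic operators and its applications}, Russian Math. Surveys \textbf{44}:2 (1989), 145--225.

\bibitem[MO75]{MO} V. A. Marchenko and I. V. Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. \textbf{26} (1975), 493--554.

\bibitem[TV90]{TV} A. Treibich and J.-L. Verdier, \emph{Solitons elliptiques}, in: The Grothendieck Festschrift, Vol. III, Progr. Math. 88, Birkh\"auser, 1990, 437--480.

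\end{thebibliography}

\end{document}
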